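# Prescribed embedding constants for Liouville domains in $T^*\mathbb T^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhu found quasi-flats of every finite rank among fiberwise star-shaped domains in $T^*\mathbb T^2$, for the coarse Banach–Mazur distance. We show that, for every $n\ge2$, the optimal embedding constants of a separable family of product domains in $T^*\mathbb T^n$ can be prescribed exactly, subject only to the triangle inequality. In particular, a metric space embeds isometrically into the continuous fiberwise star-shaped domains if and only if it is separable. The proof rests on a rigidity theorem for domains with thin irrational spikes. The same domains disprove a conjecture of Zhang and Zhu on normalized capacities.

## 1. Introduction

Write $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $T^*\mathbb T^n=\mathbb T^n\times\mathbb R^n$, with $\omega=d(p\,dq)$. A *product domain* is a set $\mathbb T^n\times A$, where
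$$A=\{rw:\ |w|=1,\ 0\le r<\rho(w)\}$$
is bounded and open and $\rho>0$. We call it continuous or smooth if the radial function $\rho$ is, and use the same words for other fiberwise star-shaped domains. The coarse Banach–Mazur distance of Ostrover and Polterovich is
$$d_{\rm BM}(U,V)=\inf\{\ln C:\ U\hookrightarrow C\cdot V,\ V\hookrightarrow C\cdot U\}.$$
Here $C\cdot U$ is the fiberwise dilation and $\hookrightarrow$ denotes an arbitrary symplectic embedding.

Large-scale geometry was first understood for finer distances, which restrict the embeddings; see Usher [Ush], Stojisavljević–Zhang [SZ] and Rosen–Zhang [RZ]. For $d_{\rm BM}$, Cristofaro-Gardiner and Hind [CGH] used ECH capacities to construct quasi-flats of every finite rank in $\mathbb R^4$. Hind and Zhang [HZ] recently obtained sharp distance estimates for certain toric domains in $\mathbb R^4$.

The closest earlier work is that of Zhang and Zhu [ZZ, §2.2]. They transfer the quasi-flats of [CGH] to $T^*\mathbb T^2$, which gives quasi-isometric embeddings of $(\mathbb R^N,|\cdot|_\infty)$ for $d_{\rm BM}$. For general $n$ they obtain isometric embeddings of $\mathbb R^N$, but only for a distance $d_{\rm HBM}$ defined by exact embeddings that act trivially on $H^1$.

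We remove that restriction on the embeddings in every dimension, and replace $\mathbb R^N$ by any separable metric space. The difficulty is that each domain embeds null-homotopically into a large multiple of any other, and invariants labelled by homotopy classes do not control such embeddings. We construct domains for which these embeddings are never optimal.

## 2. Main results

Throughout, $n\ge2$ and $D(R)\subset\mathbb R^n$ is the open Euclidean ball of radius $R$.

### 2.1. Large-scale geometry on $T^*\mathbb T^n$

**Definition 2.1.** A *hemimetric* on a set $Z$ is a function $\Delta:Z\times Z\to\mathbb R$ with $\Delta(x,x)=0$ and $\Delta(x,z)\le\Delta(x,y)+\Delta(y,z)$. It is *separable* if the pseudo-metric $d(x,y)=\max\{\Delta(x,y),\Delta(y,x)\}$ is separable.

For example, $\ln\inf\{C:U\hookrightarrow C\cdot V\}$ is a hemimetric on product domains, and its pseudo-metric is $d_{\rm BM}$.

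**Theorem A.** (i) For every separable hemimetric $\Delta$ on a set $Z$ there are continuous product domains $U_x\subset T^*\mathbb T^n$, $x\in Z$, with centrally symmetric fibers, such that for all $x,y\in Z$ and $C>0$,
$$U_x\hookrightarrow C\cdot U_y\quad\Longleftrightarrow\quad\ln C\ge\Delta(x,y).$$

(ii) The same holds for $Z=\ell^\infty$ and $\Delta(x,y)=|x-y|_\infty$, without continuity of the domains. In this case $U_x$ is smooth whenever $x$ is finitely supported.

**Corollary 2.2.** Equip the fiberwise star-shaped domains in $T^*\mathbb T^n$ with $d_{\rm BM}$.

1. A metric space embeds isometrically into the continuous domains if and only if it is separable.
2. Every $(\mathbb R^N,|\cdot|_\infty)$ embeds isometrically into the smooth product domains.
3. Every separable metric space embeds into the smooth product domains with multiplicative constant $1$ and arbitrarily small additive error. For infinite-dimensional Banach spaces the error cannot be removed.

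**Remark 2.3.** The optimal embeddings in Theorem A are inclusions, so $d_{\rm BM}=d_{\rm HBM}$ on these families. Taking $\Delta$ with values in $\{0,1\}$ shows that every countable partial order is realized by the relation $\hookrightarrow$. Our method uses the fundamental group of the torus, and we make no claim about $\mathbb R^{2n}$ or about fiberwise convex domains.

### 2.2. Rigidity of thin domains

Choose pairwise non-parallel unit vectors $\theta_1,\dots,\theta_{n+1}$ spanning $\mathbb R^n$. Call a unit vector $\theta$ *generic* if it is not a multiple of an integer vector and
$$G\theta_i\notin\mathbb R\theta\quad\text{for all $i$ and all }G\in GL(n,\mathbb Z)\setminus\{\pm I\}.$$
All but countably many unit vectors are generic. For almost every choice the $\theta_i$ are themselves generic, and we fix such a choice. By compactness there is $c_0\in(0,1)$ such that, for all vectors $v$, matrices $G$ and indices $j\ne k$,
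$$\max_i|v\cdot\theta_i|\ge c_0|v|,\qquad\max_i|G\theta_i|\ge c_0\|G\|,\qquad\max_{i\in\{j,k\}}\operatorname{dist}(v,\mathbb R\theta_i)\ge c_0|v|.\tag{1}$$
Put $\ell=20/c_0$ and define the *cross* $X=\bigcup_i[-\ell,\ell]\,\theta_i$.

**Definition 2.4.** Let $1=R_1<R_2<\cdots$ tend to infinity, let $\Theta_k$ be finite sets of generic unit vectors, and let $\varepsilon_k>0$. A bounded open set $B\subset\mathbb R^n$ is *thin* if, for every $k$,
$$p\in B,\ |p|\ge R_k\quad\Longrightarrow\quad\operatorname{dist}(p/|p|,\Theta_k)<\varepsilon_k.$$

**Theorem B.** One can choose $\varepsilon_k>0$, depending only on $R_1,\dots,R_{k+1}$ and $\Theta_1,\dots,\Theta_k$, so that the following holds. Let $B$ be thin and let $A\supset X$ be open and connected. Then every symplectic embedding $\mathbb T^n\times A\hookrightarrow\mathbb T^n\times B$ acts as $\pm I$ on $H_1(\mathbb T^n;\mathbb Z)$, and $\pm A+c\subset B$ for some vector $c$ with $|c|\le c_0/8$.

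Conversely, any such inclusion gives an embedding, so Theorem B solves the embedding problem for these pairs.

### 2.3. Normalized capacity in $T^*\mathbb T^2$

Zhang and Zhu call a domain *systolically convex* if it is dynamically convex and has systolic ratio at most $1/4$. They conjecture that all ball-normalized capacities agree on such domains [ZZ, Conjecture 1.9].

**Corollary C.** There are smooth systolically convex product domains in $T^*\mathbb T^2$, with centrally symmetric fibers, whose Gromov widths are uniformly bounded and whose cylindrical capacities are arbitrarily large.

For symmetric *convex* fibers the capacities do agree, by [BBZ] together with the computation of the Gromov width of polar products in [OAI].

## 3. Proofs

Theorem B comes from two opposite estimates on filtered Floer homology, proved in §3.2 and §3.3. The first uses a Mayer–Vietoris argument in the momentum variable, in the spirit of [Var]. The second adapts the concavity argument of Shelukhin–Tonkonog–Vianna [STV], based on Fukaya's trick, from holomorphic discs to Hamiltonian Floer theory. All homology has coefficients in $\mathbb Z/2$.

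### 3.1. Preparations

Let $B\subset\mathbb R^n$ be bounded and open. Let $H\ge0$ be an autonomous Hamiltonian with compact support in $\mathbb T^n\times B$, and let $\phi$ be its time-one map. The graph of $\phi$ is the Lagrangian
$$\{(q,p;\ \bar p-p,\ \bar q-q):\ \phi(q,\bar p)=(\bar q,p)\}\subset T^*(\mathbb T^n\times\mathbb R^n),$$
where $\bar q-q\in\mathbb R^n$ is measured along the flow.

**Lemma 3.1.** The graph has a generating function $S=S_0(\xi)+f(q,p,\xi)$, where $S_0$ is a nondegenerate quadratic form and $f\ge0$ has compact support in $\mathbb T^n\times B\times\mathbb R^d$.

*Proof.* We use Chaperon's construction [Cha]. Let $\Pi\subset B$ be the projection of $\operatorname{supp}H$. For large $k$, the time-$1/k$ map has a generating function $g(q,p)$ without fiber variables. By the Hamilton–Jacobi equation, $g\ge0$ and $g=0$ for $p\notin\Pi$. With $q_0=q$ and $p_k=p$, the graph of $\phi$ is generated by $S_0+f_1$, where
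$$S_0=-\sum_{j=1}^{k-1}(p_j-p)\cdot(q_j-q_{j-1}),\qquad f_1=\sum_{j=1}^kg(q_{j-1},p_j),$$
and $\xi=(q_j-q_{j-1},\,p_j-p)_{j<k}$.

Suppose $p\notin\Pi$ and $0\le s\le1$. The fiberwise critical equations of $S_0+sf_1$ give $p_j=p$ by downward induction, and then $\xi=0$. The function $f_1$ vanishes near that point. So we may multiply $f_1$ by a cutoff in $p$ that is supported in $B$ and equals $1$ near $\Pi$. Since $f_1$ and its gradient are bounded, a further cutoff at large $|\xi|$ creates no fiberwise critical points. ∎

For an open set $U\subset\mathbb R^n$ and a continuous function $F(p)$, define a persistence module by
$$V_t(U,F)=H_*\big(\{p\in U,\ S_0+F<t\},\ \{p\in U,\ S+F<t\}\big).$$
Write $T^s$ for the structure map that raises $t$ by $s$. A module is *$s$-torsion* if $T^s$ vanishes on it. We use four properties.

- **(V1)** If $|F-F'|\le s$ on $U$, inclusions give maps between $V(U,F)$ and $V(U,F')$ in both directions. They raise $t$ by $s$, compose to $T^{2s}$, and commute with inclusions of open sets. So if one module is $\eta$-torsion, the other is $(\eta+2s)$-torsion.
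- **(V2)** A cover of $U$ by two open sets gives a Mayer–Vietoris sequence.
- **(V3)** $V(\mathbb R^n,F)=V(B,F)$, by excision.
- **(V4)** If $u\in\mathbb Z^n\setminus\{0\}$ and $H$ has no $1$-periodic orbit in the class $-u$, then $V(B,u\cdot p)=0$.

To see (V4), note that neither $S_0+u\cdot p$ nor $S+u\cdot p$ has a critical point. Both gradients are bounded away from zero. Hence every sublevel set of either function includes into the whole space by a homotopy equivalence, and (V3) applies.

Now regard $\mathbb T^n\times B$ as a subset of a large symplectic torus $Y=\mathbb T^n\times(\mathbb R^n/\Lambda\mathbb Z^n)$. Let $HF^{(s,t)}(H)$ be the Floer homology of contractible orbits in $Y$, in the window $(s,t)$ of the action $\mathcal A(x)=\int_xH\,dt-\int_{\bar x}\omega$.

We use the standard comparison between Floer homology and generating functions ([Vit, Theorem 2.1 and Lemma 3.2], [MO]), applied to the graph of $\phi$ in the cover $T^*Y$ of $Y\times\overline Y$. It states that, for $s<t$ outside the action spectrum,
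$$HF^{(s,t)}(H)\cong H_*(\{S<t\},\{S<s\})$$
up to a degree shift, compatibly with increasing $s$ and $t$.

**Lemma 3.2.** If $V(B,0)$ is $3$-torsion, then $HF^{(s,t)}(H)\to HF^{(s+6,t+6)}(H)$ vanishes for $0<s<t$.

*Proof.* The inclusion $\{S_0<s\}\subset\{S_0<t\}$ is a homotopy equivalence. So the triple $\{S<s\}\subset\{S<t\}\subset\{S_0<t\}$ gives a natural exact sequence $V_t(B,0)\to HF^{(s,t)}(H)\to V_s(B,0)$. Both outer terms are killed by $T^3$. ∎

### 3.2. Hamiltonians supported in a thin domain

Let $\Gamma\subset\mathbb Z^n$ be a subgroup of rank less than $n$, and let $\mathrm{r}_R$ be the radial retraction of $\mathbb R^n$ onto $\overline{D(R)}$. Denote by $P(R,N,\eta)$ the statement:

> $V(B,u\cdot \mathrm r_R)$ is $\eta$-torsion for all $u\in\mathbb Z^n\setminus\Gamma$ with $|u|\le N$.

**Lemma 3.3.** Let $1\le R<R'$, $N\ge1$ and $\eta>0$, and let $\Theta$ be a finite set of generic unit vectors. There are $N',\eta',\varepsilon>0$, independent of $B,H,\Gamma$, with the following property. If every $p\in B$ with $|p|\ge R$ satisfies $\operatorname{dist}(p/|p|,\Theta)<\varepsilon$, then $P(R',N',\eta')$ implies $P(R,N,\eta)$.

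*Proof.* **Step 1: constants.** Put $\tau=\eta/12$ and $J=\lceil3NR'/\tau\rceil$.

For $\theta\in\Theta$, the group $\mathbb Z^n\cdot\theta$ is dense in $\mathbb R$. Hence $\mathbb Z^n$ is generated by the vectors $v$ with $|v\cdot\theta|$ below any prescribed bound. It follows that, for each open interval $I$, the set $\{v\in\mathbb Z^n:v\cdot\theta\in I\}$ contains a basis of $\mathbb R^n$. Some member of that basis lies outside $\Gamma$.

Call $t$ *good* for $\theta$ if $t=v\cdot\theta$ with $v\in\mathbb Z^n\setminus\Gamma$ and $|v|\le N'$. By the previous paragraph we can choose $N'\ge N$, independently of $\Gamma$, so that for each $\theta$ every point of $[-N,N]$ is within $\tau/(3R')$ of a good number.

Put $\kappa=\eta'+6R'N'\varepsilon$. Choose $\eta'$ and $\varepsilon$ so small that the spherical caps of radius $2\varepsilon$ about the points of $\Theta$ are disjoint and
$$(6J+2)\kappa+4RN\varepsilon\le\eta/2.\tag{2}$$

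**Step 2: straightening the spikes.** Cover $B$ by $B_0=B\cap D(R+\varepsilon)$ and the disjoint open sets
$$B_\theta=\{p\in B:\ |p|>R,\ |p/|p|-\theta|<\varepsilon\}.$$
Choose a continuous $\nu:S^{n-1}\to\mathbb R^n$ that equals $\theta$ on the $\varepsilon$-cap about each $\theta$ and satisfies $|\nu(w)-w|\le2\varepsilon$. Define
$$g(p)=\min\{\max\{|p|-R-\varepsilon,0\},\,R'-R\},$$
$$\pi(p)=\min\{|p|,R\}\,\nu(p/|p|),\qquad\pi'(p)=\pi(p)+g(p)\,\nu(p/|p|).$$
Then $|\pi-\mathrm r_R|\le2R\varepsilon$ and $|\pi'-\mathrm r_{R'}|\le3R'\varepsilon$. On $B_0$ we have $g=0$. On $B_\theta$ we have $\pi=R\theta$ and $\pi'=(R+g)\theta$. By $P(R',N',\eta')$ and (V1),
$$V(B,v\cdot\pi')\ \text{is $\kappa$-torsion whenever }v\in\mathbb Z^n\setminus\Gamma,\ |v|\le N'.\tag{3}$$
Adding a constant to a function only shifts the parameter of its module, and we suppress these shifts.

**Step 3: one spike.** Fix $\theta\in\Theta$ and $u\in\mathbb Z^n\setminus\Gamma$ with $|u|\le N$. Put
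$$W=V(B_0\cap B_\theta,0),\qquad M_t=V(B_\theta,tg).$$
Let $j_t:W\to M_t$ be induced by inclusion, let $K_t=\ker j_t$, and let $W[\tau]$ be the kernel of $T^\tau$ on $W$. If $|t-t'|\le\tau/R'$, then (V1) gives a map $M_t\to M_{t'}$ that sends $j_tx$ to $T^\tau j_{t'}x$. In particular,
$$T^\tau K_t\subset K_{t'}.\tag{4}$$

Let $t=v\cdot\theta$ be good. Cover $B$ by $B_\theta$ and the union of the other sets, and apply (V2) and (3). We get a map $(j_t,j'):W\to M_t\oplus M'$ with $\kappa$-torsion kernel and cokernel. Therefore
$$T^\kappa M_t\subset j_t(W),\qquad\text{and}\qquad T^\tau j_tx=0\ \Longrightarrow\ T^{2\kappa}x\in K_t+W[\tau].\tag{5}$$
For the second assertion, choose $x'$ mapping to $T^\kappa(j_tx,0)$. Then $T^\tau x'$ lies in the kernel, so $T^\kappa x'\in W[\tau]$. Also $T^{2\kappa}x-T^\kappa x'\in K_t$.

By Step 1 there is a chain $0=t_0,t_1,\dots,t_J=u\cdot\theta$ with steps at most $\tau/R'$ and with $t_1,\dots,t_J$ good. If $t,t'$ are neighbours in the chain and $t'$ is good, then (4) and (5) give
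$$T^{2\kappa}(K_t+W[\tau])\subset K_{t'}+W[\tau].$$
We iterate this along the chain. Only the error $2\kappa$ accumulates; the error $\tau$ is paid once, at the end. With $\zeta=2J\kappa+2\tau$ we obtain
$$T^\zeta K_0\subset K_{u\cdot\theta},\qquad T^\zeta K_{u\cdot\theta}\subset K_0,\qquad T^\zeta M_0\subset j_0(W).\tag{6}$$
For the second inclusion, iterate down to $t_1$ and then use (4). For the third, map $M_0$ to $M_{t_1}$, use (5), and map back.

**Step 4: all spikes.** Apply (V2) to the cover of $B$ by $B_0$ and $\bigsqcup_\theta B_\theta$, once for $u\cdot\pi$ and once for $u\cdot\pi'$. This gives maps
$$\alpha:\bigoplus_\theta W\to V(B_0,u\cdot\pi)\oplus\bigoplus_\theta M_0,\qquad\alpha':\bigoplus_\theta W\to V(B_0,u\cdot\pi)\oplus\bigoplus_\theta M_{u\cdot\theta},$$
with the same first component. By (3), the kernel and cokernel of $\alpha'$ are $\kappa$-torsion.

By (6), $T^\zeta\ker\alpha\subset\ker\alpha'$, so $\ker\alpha$ is $(\zeta+\kappa)$-torsion.

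Again by (6), $T^\zeta$ sends any element of the target of $\alpha$ to one of the form $(z,0)$, modulo $\operatorname{im}\alpha$. Write $T^\kappa(z,0)=\alpha'(x)$. Then $x\in\bigoplus K_{u\cdot\theta}$, and (6) gives $\alpha(T^\zeta x)=T^{\kappa+\zeta}(z,0)$. So $\operatorname{coker}\alpha$ is $(2\zeta+\kappa)$-torsion.

Thus $V(B,u\cdot\pi)$ is $(3\zeta+2\kappa)$-torsion. By (V1) and (2), $V(B,u\cdot\mathrm r_R)$ is $\eta$-torsion. ∎

Set $N_1=\eta_1=1$. Applying Lemma 3.3 to $(R_k,R_{k+1},N_k,\eta_k,\Theta_k)$ recursively defines $N_{k+1}$, $\eta_{k+1}$ and an upper bound for $\varepsilon_k$. From now on we assume that $\varepsilon_k$ obeys this bound.

**Proposition 3.4.** Suppose $B$ is thin and the classes of all $1$-periodic orbits of $H$ lie in a subgroup $\Gamma$ of rank less than $n$. Then $V(B,0)$ is $3$-torsion.

*Proof.* For large $k$ we have $B\subset D(R_k)$, so $P(R_k,N_k,\eta_k)$ holds by (V4). Downward induction gives $P(1,1,1)$. Some standard basis vector $e$ lies outside $\Gamma$, and $|e\cdot\mathrm r_1|\le1$. Now apply (V1). ∎

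### 3.3. Hamiltonians supported at the center of a cross

**Proposition 3.5.** Let $A\supset X$ be open, let $B$ be any bounded open set, and let $\iota:\mathbb T^n\times A\to\mathbb T^n\times B$ be a symplectic embedding. There are a ball $D(r)\subset A$ and a Hamiltonian $H\ge0$, supported in $\iota(\mathbb T^n\times D(r))$, such that $V(B,0)$ is not $3$-torsion.

*Proof.* We work in $Y$, and use the coordinates given by $\iota$ on its image.

**Step 1: deforming the symplectic form.** Choose $r>0$ with $X+D(3r)\subset A$, and put $\mathcal N=\iota(\mathbb T^n\times D(r))$. Let $\chi(p)$ be a cutoff with compact support in $A$ that equals $1$ on $X+D(2r)$. For $a\in X+D(r)$, let $\psi_a$ be the diffeomorphism of $Y$ that is the time-one map of $\chi(p)\,a\cdot\partial_p$. On $\mathcal N$ it is the translation $p\mapsto p+a$. Hence
$$\omega_a:=\psi_a^*\omega=\omega+d\mu_a,\qquad\text{where }\mu_a=a\cdot dq\text{ on }\mathcal N.$$

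A Hamiltonian supported in $\mathcal N$ has the same vector field for every $\omega_a$. If a contractible orbit $x$ has class $\beta_x\in H_1(\mathcal N)=\mathbb Z^n$, its action for $\omega_a$ is
$$\mathcal A_a(x)=\mathcal A_0(x)-a\cdot\beta_x.\tag{7}$$

Fix an $\omega$-compatible almost complex structure $J_0$ and put $J_a=\psi_a^*J_0$. By compactness there is $r_1\in(0,r/4)$ such that $J_a$ tames $\omega_{a'}$ whenever $a\in X$ and $|a'-a|\le2r_1$. This property survives small perturbations of $J_a$.

Consider a Floer or continuation trajectory from $x$ to $y$ for a fixed Hamiltonian. Suppose its almost complex structures tame every $\omega_{a'}$ with $|a'-a|\le r_1$. Its energy is nonnegative for all these forms, so (7) gives
$$\mathcal A_a(x)-\mathcal A_a(y)\ge r_1|\beta_x-\beta_y|.\tag{8}$$
The relation (8) between orbits is transitive.

**Step 2: the Hamiltonian.** Let $b$ be a smooth even function supported in $[-r/2,r/2]$, with $b(0)=1$. We require $b''<0$ on $[0,r_*)$ and $b''>0$ on $(r_*,r/2)$ for some $r_*$. Put $H=L\,b(|p|)$, where $L$ is large and the maximal slope of $H$ is not the length of an integer vector.

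The $1$-periodic orbits in $\{H=0\}$ are constant and have action $0$. The others form finitely many Morse–Bott tori $\mathbb T^n\times\{p\}$ with $\nabla H(p)=\beta\in\mathbb Z^n$. For each $\beta$ there is at most one *upper* torus, with $|p|<r_*$, and at most one *lower* torus.

Suppose $|\beta|\le20/r_1$. Concavity gives $L-H\le r|\beta|$ on the upper torus, and convexity gives $H\le r|\beta|$ on the lower one. The area term of the action is bounded independently of $L$, since there are finitely many such $\beta$. Thus, uniformly in $a\in X$, the contractible orbits in these classes have action $L+O(1)$ if upper and $O(1)$ if lower. Fix $L>100$ so large that the former actions lie inside $(L/2,2L)$ and the latter lie below $L/2$.

Perturb $H$ slightly near the tori, using perfect Morse functions, so that each torus splits into $2^n$ nondegenerate orbits. Choose a regular $J^0$ close to $J_0$, with differential $\partial_0$. For a small perturbation, trajectories between orbits from the same torus compute its local Floer homology. This is $H_*(\mathbb T^n;\mathbb Z/2)$ by [Poz], which has rank $2^n$. Hence $\partial_0$ has no nonzero entry between two orbits from the same torus.

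We use only Floer complexes in the action window $[L/2,2L]$, where all orbits are nondegenerate. Let $\mathcal T$ be the set of contractible upper orbits with $|\beta|\le20/r_1$. For every $a\in X$, these are exactly the generators in the window with $|\beta|\le20/r_1$. Define
$$E_a(x,y)=\mathcal A_a(x)-\mathcal A_a(y)+r_1|\beta_x|.$$
If $x,y$ lie in the window and satisfy (8), then $E_a(x,y)\ge r_1\max\{|\beta_x|,|\beta_y|\}$. In that case $E_a(x,y)<20$ forces $x,y\in\mathcal T$.

**Step 3: every nonzero entry $\langle\partial_0x,y\rangle$ has $E_0(x,y)\ge20$.** Suppose not, and take an entry $(x_*,y_*)$ minimizing $E_0$. Both orbits lie in $\mathcal T$, so $\gamma=\beta_{x_*}-\beta_{y_*}$ is nonzero by Step 2. By (1), some endpoint $e=\pm\ell\theta_i$ of the cross satisfies $e\cdot\gamma\ge20$.

Subdivide the segment $[0,e]$ by points $0=a_0,a_1,\dots,a_m=e$, with steps at most $r_1$. For $j\ge1$ choose a regular $J^j$ close to $J_{a_j}$, with differential $\partial_j$. Put
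$$\Psi_j(a)=\min\big(\{20\}\cup\{E_a(x,y):\ x,y\in\mathcal T,\ \langle\partial_jx,y\rangle\ne0\}\big).$$
This is a minimum of affine functions of $a$. By (8), it is nonnegative on the segments adjacent to $a_j$.

We claim that $\Psi_j=\Psi_{j+1}$ on $[a_j,a_{j+1}]$. Fix $a$ in this segment. Join $J^j$ to $J^{j+1}$ by a regular homotopy close to the path $(J_{a'})_{a'\in[a_j,a_{j+1}]}$. Its continuation map $\Upsilon$ is the identity plus terms that strictly decrease $\mathcal A_a$. So $\Upsilon$ is invertible and $\partial_{j+1}=\Upsilon\partial_j\Upsilon^{-1}$. All nonzero entries of $\Upsilon$ and of $\Upsilon^{-1}=\sum_k(1-\Upsilon)^k$ satisfy (8).

Suppose $\langle\partial_{j+1}x,y\rangle\ne0$ and $E_a(x,y)<20$. Then $\langle\partial_jx',y'\rangle\ne0$ for some $x',y'$ such that the pairs $(x,x')$ and $(y',y)$ satisfy (8). It follows that $E_a(x',y')\le E_a(x,y)$, and hence $x',y'\in\mathcal T$. Thus $\Psi_j(a)\le\Psi_{j+1}(a)$, and the reverse inequality is symmetric.

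The $\Psi_j$ therefore patch to a nonnegative function $\Psi$ on $[0,e]$. It is locally concave, hence concave. Near $0$ it is bounded above by the affine function $E_a(x_*,y_*)$, with equality at $0$. By concavity this bound holds on the whole segment, so
$$\Psi(e)\le E_0(x_*,y_*)-e\cdot\gamma<0,$$
a contradiction.

**Step 4: conclusion.** Let $x_0$ be an upper orbit with $\beta=0$. Its action is arbitrarily close to $L$. By Step 3, every nonzero entry of $\partial_0$ leaving $x_0$ lowers the action by at least $20$. An entry from $z$ to $x_0$ that lowers the action by $s$ has $E_0(z,x_0)\le2s$ by (8), so $s\ge10$.

Hence $x_0$ spans a direct summand of the complex in the window $(L-9,L+9)$. Choose $s\in(L-8,L-7)$ and $t\in(L+1,L+2)$ with $s,t,s+6,t+6$ outside the spectrum of $H$. For a small enough perturbation, $x_0$ shows that $HF^{(s,t)}(H)\to HF^{(s+6,t+6)}(H)$ is nonzero. Lemma 3.2 completes the proof. ∎

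### 3.4. Proof of Theorem B

Put $e_k=2\ell R_{k+1}\varepsilon_k$. Decrease $\varepsilon_k$ so that:

- the $\varepsilon_k$-caps about the points of $\Theta_k$ are disjoint, and $e_k\le c_0^2/8$;
- if $G\in GL(n,\mathbb Z)$, $\|G\|\le R_{k+1}$, $\theta\in\Theta_k$, and $G\theta_i/|G\theta_i|$ is within $2e_k$ of $\mathbb R\theta$, then $G\theta_i\in\mathbb R\theta$.

The second condition can be met because it involves finitely many triples $(G,i,\theta)$.

Let $\iota$ be an embedding as in the theorem, and let $M$ be its action on $H_1(\mathbb T^n;\mathbb Z)$. All orbits of the Hamiltonian in Proposition 3.5 have classes in $M\mathbb Z^n$. By Proposition 3.4 this subgroup has rank $n$, so $\det M\ne0$.

We next follow the argument of Benci–Sikorav and Eliashberg [Sik, Eli]. It uses Gromov's theorems [Gro] that a closed exact Lagrangian in a cotangent bundle meets both the zero section and each of its own Hamiltonian images.

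Since $A$ is connected, the Liouville class of the torus $\iota(\mathbb T^n\times\{a\})$ is $a+c'$, with $c'$ independent of $a$. Put $G=(M^{T})^{-1}$ and $c=Gc'$. Translating this torus by $-(Ga+c)$ in the fibers makes it exact. It then meets the zero section, so $Ga+c\in B$. Thus
$$GA+c\subset B.$$
The exact torus has $|\det M|$ disjoint lifts to $T^*(\mathbb R^n/M\mathbb Z^n)$. They differ by translations in $q$, which are Hamiltonian. Therefore $|\det M|=1$ and $G\in GL(n,\mathbb Z)$.

Let $m=\max\{|c|,\ell\|G\|\}\ge\ell$, and choose $k$ with $\ell R_k\le m<\ell R_{k+1}$. By (1), some $i$ satisfies $|G\theta_i|\ge c_0\|G\|$. The segment $c+[-\ell,\ell]G\theta_i$ lies in $B\cap\overline{D(2m)}$. It has length at least $40$, and one of its endpoints has norm at least $c_0m\ge20R_k$. So it contains a unit segment outside $D(R_k)$.

By thinness and connectedness, this unit segment lies within $e_k$ of a single line $\mathbb R\theta$ with $\theta\in\Theta_k$. Hence $G\theta_i\in\mathbb R\theta$, and genericity gives $G=\pm I$.

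The same argument now applies to every $i$, and gives $\operatorname{dist}(c,\mathbb R\theta_i)\le e_k$. By (1), $|c|\le e_k/c_0\le c_0/8$. ∎

### 3.5. Proof of Theorem A and Corollary 2.2

Fix $o\in Z$, with $o=0$ in case (ii). Call $h:Z\to\mathbb R$ *admissible* if $h(x)-h(y)\le\Delta(x,y)$ for all $x,y$. Admissibility is preserved by maxima, minima, convex combinations, pointwise limits and addition of constants. The functions
$$h^-(x)=-\Delta(o,x),\qquad h^+(x)=\Delta(x,o)$$
are admissible, and every admissible $h$ with $h(o)=0$ lies between them. The next lemma is a variant of the classical Fréchet embedding.

**Lemma 3.6.** There is a set $\mathcal H\ni h^+$ of admissible functions vanishing at $o$, and for each $h\in\mathcal H$ there are admissible functions $h^-=h_0\le h_1\le\cdots$ converging pointwise to $h$, such that:

1. $\Delta(x,y)=\sup_{h\in\mathcal H}(h(x)-h(y))$.
2. For each $m$ only finitely many functions $h_m$ occur, and each $h_m-h^-$ is bounded.
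3. The quantity $\sup_{h\in\mathcal H}(h(x)-h_m(x))$ tends to $0$ in case (i). In case (ii) it vanishes for large $m$ if $x$ is finitely supported.

*Proof.* In case (i), let $\mathcal H$ consist of all admissible functions vanishing at $o$. It contains $\Delta(\cdot,y)-\Delta(o,y)$, which gives (1). For a dense sequence $o=z_0,z_1,\dots$, put
$$h_m(x)=\max_{j\le m}\big(2^{-m}\lfloor2^mh(z_j)\rfloor-\Delta(z_j,x)\big).$$
Since $h^-\le h\le h^+$, finitely many such functions occur. Moreover,
$$h_m-h^-\le2\max_{j\le m}d(o,z_j),\qquad0\le h(x)-h_m(x)\le2^{-m}+2\min_{j\le m}d(x,z_j).$$

In case (ii), let $\mathcal H$ consist of $h^+=|x|_\infty$ and the functions $\pm x_j$, $j\ge1$. If $h=h^+$, or $h=\pm x_j$ with $j\le m$, put $h_m=\min\{h,\,2m-|x|_\infty\}$. Otherwise put $h_m=\min\{-\sup_{i>m}|x_i|,\ 2m-|x|_\infty\}$. All three properties are immediate. ∎

*Proof of Theorem A.* **Step 1: trees.** We build $n+1$ trees, indexed by $i=1,\dots,n+1$. For $k\ge1$ put $m=\lfloor(k+i-2)/(n+1)\rfloor$. The nodes of depth $k$ in tree $i$ are the tuples $(h_0,\dots,h_m)$ with $h\in\mathcal H$, and parents are given by truncation.

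Each level is finite, and each $h\in\mathcal H$ determines a branch in every tree. A node of depth $k$ in tree $i$ can have several children only if $n+1$ divides $k+i-1$. So different trees never branch at the same depth. This will allow us to rule out the translation in Theorem B.

Label a node $\sigma=(h_0,\dots,h_m)$ by $g_\sigma=h_m+\ln\ell$. Let $g_\sigma'$ be the label of its parent, with $g'_\sigma=h^-$ at depth one. Choose radii $1=R_1<R_2<\cdots$ tending to infinity so that $g_\sigma\le h^-+\ln R_{k+1}$ for all nodes of depth at most $k$.

**Step 2: caps.** Put $\varrho=c_0/10$. By induction on $k$, we assign to each node of depth $k$ an open spherical cap of radius $\delta_k$ with a generic center.

The nodes on the branch of $h^+$ in tree $i$ have center $\theta_i$. The children of a node of depth $k$ receive distinct generic centers within $\varrho\delta_k/4$ of its center. Once the centers of depth $k$ are chosen, let $\Theta_k$ consist of them and their antipodes. Theorem B then provides $\varepsilon_k$. Choose $\delta_k\le\varepsilon_k$ so that distinct points of $\Theta_k$ are at least $3\delta_k$ apart, and so that
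$$\delta_1\le c_0/5,\qquad\delta_k\le\varrho\delta_{k-1}/4\quad(k\ge2).$$
We also require $\delta_1<\operatorname{dist}((1,0,\dots,0),\Theta_1)$.

**Step 3: domains.** Let $\chi_\sigma:S^{n-1}\to[0,1]$ be smooth and even, supported in the cap of $\sigma$ and its antipode, and equal to $1$ on the concentric caps of half the radius. Define
$$\Phi_w=h^-+\sum_\sigma\chi_\sigma(w)(g_\sigma-g'_\sigma),\qquad A_x=\{rw:\ 0\le r<e^{\Phi_w(x)}\},\qquad U_x=\mathbb T^n\times A_x.$$
The terms of the sum are nonnegative. Each $\Phi_w$ is either a convex combination of two consecutive labels, counting $h^-$ as the first label, or an increasing limit of labels. So $\Phi_w$ is admissible and bounded by $h^++\ln\ell$.

It follows that $A_x$ is bounded, open and centrally symmetric, and that
$$A_x\subset e^{\Delta(x,y)}A_y.$$
This proves the implication $\Leftarrow$. By Lemma 3.6(3), the sum converges uniformly in $w$ in case (i), and is a finite sum for finitely supported $x$ in case (ii). This gives the stated regularity.

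We record two further facts.

- Outside the caps of depth $k$ and their antipodes, $\Phi_w\le h^-+\ln R_k$. Hence $e^{-h^-(y)}A_y$ is thin for every $y$.
- If $w$ is the limit of the caps along a branch of $h\in\mathcal H$, then $\Phi_w=h+\ln\ell$. In particular $\Phi_{\theta_i}=h^++\ln\ell$.

**Step 4: obstruction.** Suppose $U_x\hookrightarrow C\cdot U_y$ with $\ln C<\Delta(x,y)$. After rescaling, $\mathbb T^n\times A\hookrightarrow\mathbb T^n\times B$, where
$$A=C^{-1}e^{-h^-(y)}A_x,\qquad B=e^{-h^-(y)}A_y.$$
The set $B$ is thin. The radius of $A$ in the directions $\pm\theta_i$ is
$$\ell\exp\big(\Delta(x,o)+\Delta(o,y)-\ln C\big)>\ell,$$
so $X\subset A$. Theorem B and central symmetry give $A+c\subset B$ and $A-c\subset B$ for some $c$ with $|c|\le c_0/8$.

Choose $h\in\mathcal H$ with $h(x)-h(y)>\ln C$, and let $w_i$ be the limit direction of its branch in tree $i$. In each direction $w_i$ the radius of $B$ is $r=\ell e^{h(y)-h^-(y)}\ge\ell$, and the radius of $A$ is larger. Thus $rw_i\in A\setminus B$, and so $c\ne0$.

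Let $P_i=rw_i\pm c\in B$, with the sign chosen so that $|P_i|\ge r$, and put $w_i'=P_i/|P_i|$. Then
$$\Phi_{w_i'}(y)>\Phi_{w_i}(y),\qquad|w_i'-w_i|\le2|c|/r\le c_0/4.$$
By the second inequality, $w_i'$ lies in no cap about a point of $\Theta_1\setminus\{\theta_i\}$. Labels increase along branches, so the first inequality puts $w_i'$ in the cap of a node of tree $i$ that is off the branch of $h$.

Take such a node of least depth $k_i+1$. Its parent lies on the branch of $h$ and has several children. Hence the $k_i$ are pairwise distinct, and
$$\delta_{k_i+1}\le|w_i'-w_i|\le\varrho\,\delta_{k_i}.\tag{9}$$

By (1), at least $n\ge2$ indices satisfy $\operatorname{dist}(c,\mathbb R\theta_i)\ge c_0|c|$. For these indices $\operatorname{dist}(c,\mathbb R w_i)\ge c_0|c|/2$, and therefore $|w_i'-w_i|\ge c_0|c|/(4r)$. Take two of them, $i$ and $j$, with $k_i<k_j$. Then (9) gives
$$\frac{c_0|c|}{4r}\le|w_j'-w_j|\le\varrho\,\delta_{k_i+1}\le\varrho\,|w_i'-w_i|\le\frac{c_0|c|}{5r},$$
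a contradiction. ∎

*Proof of Corollary 2.2.* Inclusions show that $d_{\rm BM}$ is at most the sup-distance between the logarithms of the radial functions on the cosphere bundle. So the continuous domains form a separable space. With Theorem A, this gives (1) and (2). Uniform approximation by smooth radial functions gives the first assertion of (3).

By Arzelà–Ascoli, the smooth domains form a countable union of totally bounded sets. By Baire's theorem, an infinite-dimensional Banach space does not. This gives the second assertion of (3). ∎

### 3.6. Proof of Corollary C

Take $n=2$ and a finitely supported $x\in\ell^\infty$ with $|x|_\infty=s$. Let $B=e^sA_x$. This set is smooth, centrally symmetric and thin. It contains $D(1)$, and it contains $\lambda X$ for every $\lambda<e^{2s}$.

The domain $\mathbb T^2\times B$ is dynamically convex by [ZZ, Proposition 3.1]. Near $(1,0)$ the boundary of $B$ is the unit circle, which gives a closed Reeb orbit of action $1$. The contact volume is $2\operatorname{area}(B)\ge2\pi$. So the systolic ratio is at most $1/(2\pi)<1/4$.

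The domain $\mathbb T^2\times D(2\ell)$ embeds into a ball of some capacity $a_0$, by translating the fiber and using action-angle coordinates. By Theorem B, that ball does not embed into $\mathbb T^2\times B$. Hence the Gromov width is at most $a_0$, independently of $s$.

Finally, suppose $\mathbb T^2\times B$ embeds into a cylinder of capacity less than $3\lambda$, where $\lambda<e^{2s}$. After rescaling and shrinking, $\mathbb T^2\times A$ embeds into a polydisc whose first factor has area less than $3$, for some open $A\supset X$. This polydisc embeds null-homotopically into $\mathbb T^2\times B'$, where $B'=(-\frac32,\frac32)\times(-R,R)$ and $R$ is large.

For any $H\ge0$ supported in the image, (V4) gives $V(B',p_1)=0$. By (V1), $V(B',0)$ is $3$-torsion, which contradicts Proposition 3.5. So the cylindrical capacity is at least $3e^{2s}$, and $s$ is arbitrary. ∎
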